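\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mat}[1]{\left[\begin{matrix}#1\end{matrix}\right]}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cMF}{\mathcal{MF}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\s}{\sigma}

\title{A short proof that cyclic posets give Frobenius categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Todorov attach a Frobenius category to a cyclic poset with an admissible automorphism, over any discrete valuation ring. We give a short proof of their theorem. After a square root of the uniformizer is adjoined, the objects become modules over a category of fractional ideals. The exact structure and the projectives are then inherited from the module category, and the injectives are found by transposing matrices.
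\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we give a new proof of the main theorem of Igusa and Todorov \cite{IT15}, on which their construction of discrete, continuous and higher cluster categories of type $A$ rests. Let $R$ be a discrete valuation ring with uniformizer $t$. A cyclic poset $X$ has an additive linearization $\cP(X)$ over $R$, and an admissible automorphism $\phi$ of $X$ gives morphisms $\eta_V:V\to\phi V$ in $\cP(X)$. The category $\cMF_\phi(X)$ consists of the pairs $(V,d)$ in which $d:V\to V$ factors through $\eta_V$ and $d^2=t$ (Definition \ref{def:MF}). The theorem says that $\cMF_\phi(X)$ is a Frobenius category and that its projective-injective objects are certain explicit pairs $G_\phi V$. It is Theorem 1.4.6 in the March 2013 version of \cite{IT15}, Theorem 1.4.7 in the published version, and Theorem \ref{thm:main} below. By \cite{Happel}, the stable category is then triangulated.

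The proof in \cite{IT15}, which is the only one we know of, extends the argument given for the circle in \cite{IT13}. It verifies the axioms of an exact category by reference to \cite{IT13}. It then establishes a left and a right adjunction by calculating with $\eta$ and two auxiliary families of morphisms, computes the endomorphism ring of $G_\phi P_x$, and applies the Krull--Schmidt theorem. The usual shortcut to the exact structure is not available in that setting, since $\cMF_\phi(X)$ is in general not closed under extensions among all pairs $(V,d)$ with $d^2=t$.

We change the ambient category. Write the Hom sets of the linearization as fractional ideals $\Lambda(x,y)$, indexed by the covering poset of $X$, and put
\[
\Gamma(x,y)=\Lambda(x,y)\oplus\sqrt t\,\Lambda(x,\phi y).
\]
The one observation needed is that \emph{$\cMF_\phi(X)$ is the category of $\Gamma$-modules which are free over $\Lambda$} (Proposition \ref{prop:key}). This category is closed under extensions, so there are no axioms to verify. The objects $G_\phi V$ are the free $\Gamma$-modules, so there is no adjunction to establish, and the endomorphism ring of $G_\phi P_x$ is $\Gamma(x,x)=R[\sqrt t]$. Transposition turns the statements about projectives into those about injectives. We quote only the two textbook facts stated in Subsection \ref{ss:frob}, and we use a slightly weaker hypothesis on $\phi$ than \cite{IT15} does.

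The ingredients have precedents. Matrix factorizations are due to Eisenbud \cite{Eis}, and it is classical to regard them as modules over a double cover \cite{Kn}. Hom sets are written as ideals in \cite[Example 1.2.4]{IT15}, and the ring $R[\sqrt t]$ occurs in that paper as an endomorphism ring. The closest argument is that of Chen \cite[Section 3]{Chen}, who identifies two-term factorizations of a normal element with modules over a matrix ring and obtains Frobenius categories by means of Frobenius functors. See also \cite{Ef} and \cite[Proposition 4.4]{Chen2}. Those results concern $\ZZ/2$-graded factorizations, whereas an object of $\cMF_\phi(X)$ need not admit a grading. For the $n$-gon, $\Gamma$ is the tiled order of Demonet and Luo \cite{DL}; see also \cite{JKS}.

Section 1 contains the definitions and the whole proof. Section 2 is not needed for it, and treats three special cases:
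\begin{enumerate}
\item cyclically ordered sets, where the theorem implies that every object is a direct sum of graded factorizations of rank two;
\item the $n$-gon;
\item a cyclic poset with an object that admits no grading.
\end{enumerate}

\section{General theory}

\subsection{Cyclic posets}

We recall the definitions from \cite{IT15}. A \emph{poset} is a set with a reflexive transitive relation, and $x<y$ means that $x\le y$ and $y\not\le x$.

\begin{defn}
A \emph{covering poset} is a poset $\tilde X$ with an automorphism $\s$ such that $x<\s x$ for all $x$, and such that for all $x,y$ there is an integer $m$ with $x\le\s^my$. We write $b(x,y)$ for the least such $m$. The associated \emph{cyclic poset} is the set $X$ of $\s$-orbits, with projection $\pi:\tilde X\to X$, together with the cocycle
\[
c(\pi x,\pi y,\pi z)=b(x,y)+b(y,z)-b(x,z)\ge0 .
\]
\end{defn}

The least $m$ exists, since $y\le\s^kx$ forces $m\ge-k$. Every reduced cocycle $c:X^3\to\NN$ arises in this way: fix $x_0\in X$, order $X\times\ZZ$ by setting $(x,i)\le(y,j)$ when $j-i\ge c(x_0,x,y)$, and let $\s(x,i)=(x,i+1)$.

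An automorphism of $(X,c)$ is \emph{admissible} if it lifts to an order preserving bijection $\phi$ of $\tilde X$ which commutes with $\s$ and satisfies $x\le\phi x\le\phi^2x<\s x$. We use the same letter for the automorphism and its lift. Since $b(\phi x,\phi y)\le b(x,y)$, while $b(x,y)+b(y,x)=c(\pi x,\pi y,\pi x)$ is $\phi$-invariant, $\phi$ preserves $b$ and so is a poset automorphism. Thus admissible automorphisms satisfy the following condition, which we assume from now on.

\begin{defn}
An automorphism $\phi$ of the poset $\tilde X$ is \emph{weakly admissible} if it commutes with $\s$, and $x\le\phi x$ and $\phi^2x\le\s x$ for all $x$.
\end{defn}

For such a $\phi$ we have
\begin{equation}\label{eq:b}
b(\phi x,\phi y)=b(x,y),\qquad b(x,\phi x)=0,\qquad b(\phi^2x,x)\le1 .
\end{equation}
The middle equation holds because $\s x\le\phi x$ would give $\s^2x\le\phi^2x\le\s x$.

The $R$-linear category $RX$ has objects $P_x$ for $x\in X$. The morphisms $P_x\to P_y$ form a free $R$-module with one generator $f_{xy}$, and $f_{yz}f_{xy}=t^{c(x,y,z)}f_{xz}$. Let $\cP(X)$ be the category of finite direct sums of these objects. Then $\phi$ acts on $\cP(X)$ by $P_x\mapsto P_{\phi x}$ and $f_{xy}\mapsto f_{\phi x,\phi y}$. Let $\eta_V:V\to\phi V$ be diagonal with entries $f_{x,\phi x}$, and let $\xi_V:\phi V\to V$ be the morphism with $\xi_V\eta_V=t$.

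\begin{defn}\label{def:MF}
The objects of $\cMF_\phi(X)$ are the pairs $(V,d)$, where $V\in\cP(X)$ and $d$ is an endomorphism of $V$ which factors through $\eta_V$ and has $d^2=t$. Morphisms are the morphisms of $\cP(X)$ commuting with $d$. A sequence $(A,d)\to(B,d)\to(C,d)$ is \emph{exact} if $0\to A\to B\to C\to0$ is split exact in $\cP(X)$. We put
\[
G_\phi V=\left(V\oplus\phi V,\mat{0&\xi_V\\ \eta_V&0}\right).
\]
\end{defn}

\subsection{Linearization by fractional ideals}

Let $K$ be the fraction field of $R$. Let $\Lambda$ be the category with object set $\tilde X$ and Hom sets
\[
\Lambda(x,y)=t^{b(x,y)}R\subset K,
\]
composed by multiplication. By the definition of $c$, the rule $x\mapsto P_{\pi x}$, $t^{b(x,y)}\mapsto f_{\pi x,\pi y}$ is an equivalence $\Lambda\to RX$. The relations \eqref{eq:b} become
\begin{equation}\label{eq:L}
\Lambda(\phi x,\phi y)=\Lambda(x,y),\qquad \Lambda(x,\phi x)=R,\qquad t\in\Lambda(\phi^2x,x).
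\end{equation}
In these coordinates $\phi$ moves objects and fixes scalars, and $\eta=1$, $\xi=t$.

A \emph{module} over a small $R$-linear category is a contravariant $R$-linear functor to $R$-modules. Modules form an abelian category in which the representable functors are projective. We call a module \emph{free} if it is isomorphic to a \emph{finite} direct sum of representable functors. By Yoneda's lemma we may identify $\cP(X)$ with the category of free $\Lambda$-modules, and from now on we write $P_y=\Lambda(-,y)$ for $y\in\tilde X$.

Thus $V=\bigoplus_{i=1}^nP_{y_i}$ is the family of lattices $V(x)=\bigoplus_i\Lambda(x,y_i)$ in $K^n$, on which $\Lambda$ acts by scalars. A morphism from $V$ to $W=\bigoplus_jP_{z_j}$ is a matrix $a$ with $a_{ji}\in\Lambda(y_i,z_j)$ or, equivalently, a matrix over $K$ with $aV(x)\subseteq W(x)$ for all $x$.

\begin{lem}\label{lem:matrix}
An $n\times n$ matrix $d$ over $K$ is an endomorphism of $V$ factoring through $\eta_V$ if and only if it satisfies the following equivalent conditions.
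\begin{enumerate}
\item[(a)] $d_{ji}\in\Lambda(\phi y_i,y_j)$ for all $i,j$.
\item[(b)] $dV(y)\subseteq V(\phi y)$ for all $y\in\tilde X$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\eta_V$ is the identity matrix, the requirement is that the matrix $d$ be a morphism $\phi V\to V$. Both (a) and (b) say this, because $(\phi V)(\phi y)=V(y)$.
\end{proof}

\subsection{Adjoining a square root of $t$}

Let $L=K\oplus uK$ be the field extension of $K$ with $u^2=t$.

\begin{defn}
Let $\Gamma\supseteq\Lambda$ be the category with object set $\tilde X$ and Hom sets
\[
\Gamma(x,y)=\Lambda(x,y)\oplus u\Lambda(x,\phi y)\subset L,
\]
composed by multiplication. Let $\cE$ be the category of $\Gamma$-modules which are free over $\Lambda$.
\end{defn}

Composition is well defined by \eqref{eq:L}. Indeed, $\Lambda(x,y)\Lambda(y,\phi z)$ and $\Lambda(x,\phi y)\Lambda(y,z)$ lie in $\Lambda(x,\phi z)$, and
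\[
u^2\Lambda(x,\phi y)\Lambda(y,\phi z)\subseteq t\Lambda(x,\phi^2z)\subseteq\Lambda(x,z).
\]
The endomorphism rings $\Lambda(x,x)=R$ and $\Gamma(x,x)=R[u]$ are local.

\begin{prop}\label{prop:key}
Letting $u$ act as $d$ gives an equivalence $\cMF_\phi(X)\simeq\cE$ which leaves the underlying $\Lambda$-modules and maps unchanged. It takes $G_\phi P_y$ to $\Gamma(-,y)$.
\end{prop}

\begin{proof}
Suppose that $V=\bigoplus_{i=1}^nP_{y_i}$ is extended to a $\Gamma$-module. After tensoring with $K$, each $V(x)$ becomes $K^n$, each $\Lambda(x,y)$ becomes $K$ acting by scalars, and each $\Gamma(x,y)$ becomes $L$. Since $1\in L$ acts as the identity for every pair $x,y$, the element $u$ acts by one matrix $d$, independent of the pair. So an extension of $V$ to $\Gamma$ is the same as a matrix $d$ with $d^2=t$ and
\[
\Lambda(x,\phi y)\,dV(y)\subseteq V(x)\qquad\text{for all }x,y.
\]
The case $x=\phi y$ is condition (b) of Lemma \ref{lem:matrix}, and it implies the other cases because $V$ is a $\Lambda$-module. A $\Lambda$-linear map between two such modules is $\Gamma$-linear exactly when its matrix commutes with $d$.

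Finally, $\Gamma(-,y)=P_y\oplus uP_{\phi y}$ by definition, and multiplication by $u$ has matrix $\smat{0&t\\1&0}$ in the basis $1,u$ of $L$. This is $G_\phi P_y$.
\end{proof}

\subsection{Frobenius category}\label{ss:frob}

An exact category is \emph{Frobenius} if it has enough projectives and enough injectives, and these two classes coincide. We use two standard facts about an abelian category.
\begin{enumerate}
\item[(A)] A full additive subcategory closed under extensions is an exact category, its exact sequences being the short exact sequences with all terms in it \cite[Lemma 10.20]{Bu}.
\item[(B)] (Krull--Schmidt) If $M_1,\dots,M_n$ have local endomorphism rings, then every direct summand of $\bigoplus M_i$ is isomorphic to the sum of some of the $M_i$ \cite[Chapter I, Theorem 3.6]{Bass}.
\end{enumerate}
By (B), a direct summand of a free module over $\Lambda$ or $\Gamma$ is free.

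\begin{lem}\label{lem:proj}
$\cMF_\phi(X)$ is an exact category with enough projectives. Its projective objects are, up to isomorphism, the $G_\phi V$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:key} we may work in $\cE$, where the $G_\phi V$ are the free $\Gamma$-modules. A short exact sequence of $\Gamma$-modules ending in an object of $\cE$ splits over $\Lambda$. Hence $\cE$ is closed under extensions and under kernels of surjections. By (A) it is an exact category, and its exact sequences are those of Definition \ref{def:MF}.

Free $\Gamma$-modules are projective. Each $M\in\cE$ is finitely generated over $\Lambda$, hence over $\Gamma$, so there is a surjection $F\to M$ with $F$ free over $\Gamma$. Its kernel lies in $\cE$, so there are enough projectives. If $M$ is projective, it is a summand of $F$ and is therefore free over $\Gamma$.
\end{proof}

Let $X^{\op}$ be the cyclic poset obtained by reversing the order of $\tilde X$ and replacing $\s$ by $\s^{-1}$. Its category of fractional ideals is $\Lambda^{\op}$. The automorphism $\phi^{-1}$ is weakly admissible for it, since $\phi^{-1}x\le x$ and $\s^{-1}x\le\phi^{-2}x$.

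\begin{lem}\label{lem:dual}
Transposition of matrices is a duality between $\cMF_\phi(X)$ and $\cMF_{\phi^{-1}}(X^{\op})$. It preserves exact sequences and takes $G_\phi P_y$ to $G_{\phi^{-1}}P_{\phi y}$, up to isomorphism.
\end{lem}

\begin{proof}
Keeping the labels $y_i$ and transposing matrices is a duality between $\cP(X)$ and $\cP(X^{\op})$. It preserves split exact sequences and the equation $d^2=t$. It preserves condition (a) of Lemma \ref{lem:matrix}, since
\[
\Lambda(\phi y_i,y_j)=\Lambda(y_i,\phi^{-1}y_j)=\Lambda^{\op}(\phi^{-1}y_j,y_i).
\]
The transpose of $G_\phi P_y$ is $\left(P_y\oplus P_{\phi y},\smat{0&1\\t&0}\right)$. Exchanging the two summands gives $G_{\phi^{-1}}P_{\phi y}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a discrete valuation ring, $X$ a cyclic poset, and $\phi$ an admissible or weakly admissible automorphism. Then $\cMF_\phi(X)$ is a Frobenius category. Its projective-injective objects are, up to isomorphism, the $G_\phi V$ with $V\in\cP(X)$. The indecomposable ones are the $G_\phi P_x$, and these have endomorphism ring $R[\sqrt t]$.
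\end{thm}

\begin{proof}
Lemma \ref{lem:proj} gives the exact structure and the statements about projectives. Apply the same lemma to $(X^{\op},\phi^{-1})$ and transpose. By Lemma \ref{lem:dual}, $\cMF_\phi(X)$ has enough injectives, and these are again the $G_\phi V$. The endomorphism ring of $G_\phi P_x$ is the local ring $\Gamma(x,x)=R[u]$.
\end{proof}

Taking $\phi=\mathrm{id}$ gives the untwisted theorem of \cite[Subsection 1.3]{IT15}.

\section{Special cases}

\subsection{Krull--Schmidt theorem}

We say that $X$ is \emph{cyclically ordered} if any two elements of $\tilde X$ are comparable. For $x\le y\le\s x$ let
\[
E(x,y)=\left(P_x\oplus P_y,\mat{0&t\\1&0}\right).
\]
By Lemma \ref{lem:matrix}(a), this lies in $\cMF_\phi(X)$ exactly when $\phi x\le y\le\s\phi^{-1}x$. The next result is proved in \cite[Subsection 2.1]{IT15} by quoting the case of the circle from \cite{IT13}. We deduce it from Theorem \ref{thm:main}, using the possibility that $\phi^2=\s$. The choice of an entry of least depth is taken from \cite{IT13}.

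\begin{cor}\label{cor:KS}
If $X$ is cyclically ordered, then every object of $\cMF_\phi(X)$ is isomorphic to a finite direct sum of objects $E(x,y)$ of $\cMF_\phi(X)$, each with endomorphism ring $R[u]$.
\end{cor}

\begin{proof}
Factoring through $\eta$ passes to direct summands, so we may take $\phi=\mathrm{id}$. Let $(V,d)$ be nonzero, with $V=\bigoplus_{i=1}^nP_{y_i}$. Map the finitely many $\s$-orbits of the $y_i$ to $\RR$ so that the order is preserved and reflected and $\s$ becomes $x\mapsto x+1$. This preserves $b$. We may therefore work in $\tilde X=\RR$, provided that the summands we find are labelled by points of these orbits.

Let $\nu$ be the valuation of $K$. Call $\nu(d_{ji})+y_j-y_i\ge0$ the \emph{depth} of $d_{ji}$, and let $\delta$ be the least depth of an entry. The depths of $d_{ij}$ and $d_{ji}$ add up to $\nu(d_{ij}d_{ji})$. Since $\sum_jd_{ij}d_{ji}=t$, we get $\delta\le\frac12$. Thus $\psi(x)=x+\delta$ is weakly admissible, and $(V,d)$ lies in $\cMF_\psi(X)$ by Lemma \ref{lem:matrix}(a).

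Some $d_{ji}$ with $j\ne i$ has depth $\delta$. For if $d_{ii}$ has depth $\delta$, then $\delta$ is an integer, so $\delta=0$ and $d_{ii}$ is a unit. The same sum then shows that $d_{ij}d_{ji}$ is a unit for some $j\neq i$, so $d_{ji}$ has depth $0$.

For such $i\neq j$, the map $d_{ji}:P_{\psi y_i}\to P_{y_j}$ is an isomorphism, and $\psi y_i$ lies in the orbit of $y_j$. Let $e_i$ be the $i$th standard basis vector. The matrix with columns $e_i,de_i$ is a morphism $G_\psi P_{y_i}\to(V,d)$, and its rows $i,j$ form the isomorphism $\smat{1&d_{ii}\\0&d_{ji}}$. So it is split injective over $\Lambda$, with cokernel $\bigoplus_{k\ne i,j}P_{y_k}$, and hence begins an exact sequence of $\cMF_\psi(X)$. By Theorem \ref{thm:main}, $G_\psi P_{y_i}=E(y_i,\psi y_i)$ is injective and has endomorphism ring $R[u]$. The sequence therefore splits, and we finish by induction on $n$.
\end{proof}

\subsection{Examples}

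\begin{eg}
Since $y\le\phi y\le\s y$, the integer $b(x,\phi y)$ equals $b(x,y)$ or $b(x,y)-1$. In both cases
\[
\Gamma(x,y)=u^{\,b(x,y)+b(x,\phi y)}R[u].
\]
For the $n$-gon, $n\ge3$, we have $\tilde X=\ZZ$, $\s x=x+n$, $\phi x=x+1$ and $b(x,y)=\lceil(x-y)/n\rceil$. For $1\le x,y\le n$, the exponent of $u$ is $2$ if $x\ge y+2$, and $1$ if $x=y+1$. It is $0$ if $x\le y$, except that it is $-1$ at $(x,y)=(1,n)$. This is the tiled order of \cite[Theorem 1.1]{DL}, with $R[u]$ in place of a polynomial ring.
\end{eg}

Call $(V,d)$ \emph{gradable} if $V=V_0\oplus V_1$ with $d$ mapping each summand to the other. The introduction to the March 2013 version of \cite{IT15} states that all objects are gradable, while its text proves this for cyclically ordered sets, as does Corollary \ref{cor:KS}. The restriction cannot be dropped.

\begin{eg}
Let $\tilde X=\ZZ\times\{1,2\}$, where $(i,p)<(j,q)$ if $i<j$ and distinct elements with $i=j$ are incomparable. Let $\s(i,p)=(i+3,p)$ and $\phi=\mathrm{id}$. Let $V$ be the sum of the six objects $P_{(i,p)}$ with $0\le i\le2$, in lexicographic order. Its endomorphisms are the $3\times3$ matrices of $2\times2$ blocks over $R$ which, modulo $t$, are block lower triangular with diagonal matrices as diagonal blocks. Put
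\[
N=\mat{1&-1\\1&-1},\qquad H=\mat{0&1\\0&0},\qquad d=\mat{0&tH&tN\\N&0&tH\\H&N&0}.
\]
Since $N^2=H^2=0$ and $NH+HN=1$, we have $d^2=t$.

A grading would give an idempotent endomorphism $e$ of $V$ with $de+ed=d$. Modulo $t$, the diagonal blocks $D_0,D_1,D_2$ of $e$ are diagonal matrices with entries $0$ and $1$. Compare the three blocks of this equation in which $d$ involves $N$, after dividing the upper right one by $t$. Modulo $t$ we obtain $ND_k+D_{k+1}N=N$ for $k\in\ZZ/3$. So the upper left entries $\epsilon_k\in\{0,1\}$ of the $D_k$ satisfy $\epsilon_k+\epsilon_{k+1}=1$ for all $k\in\ZZ/3$, which is impossible. Hence $(V,d)$ is not gradable.
\end{eg}

\end{document}
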